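\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}

\begin{frontmatter}

\title{Exact Size Distributions of Geometric and Stochastic Clusters of Gravitating Potts Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite-size scaling of the whole cluster-size distribution of the critical $q$-state Potts model on self-dual random planar maps with $N$ edges. For Fortuin-Kasteleyn clusters with $0<q\le4$ and geometric clusters with $1\le q\le4$, we derive the asymptotics of every moment, including its amplitude. The powers of $N$ are those predicted by Janke and Weigel from the KPZ formula, and the amplitudes follow from inverting the integral of a Legendre function. At $q=4$ pure power-law scaling fails: the two types of clusters have the same limiting distribution, but on the different scales $N^{3/4}(\ln N)^{1/2}$ and $N^{3/4}(\ln N)^{3/2}$. We also prove the predicted dimension of the red bonds and find the leading correction to scaling of the geometric susceptibility.
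\end{abstract}

\end{frontmatter}

\section{Introduction}

A configuration of the Potts model can be divided into clusters in two natural ways. The stochastic clusters of Fortuin and Kasteleyn (FK) \cite{fk} encode the spin correlations and hence the thermal transition. The {\em geometric\/} clusters of like spins are larger. In two dimensions they have been argued to scale like the FK clusters of the tricritical Potts model of equal central charge \cite{tri}. Janke and Weigel \cite{jw} combined this correspondence with the KPZ formula \cite{kpz} to predict the fractal dimensions of both types of clusters on fluctuating planar lattices. They tested the prediction by simulating the second moment of the cluster sizes for $q=2$. The cases $q\ne2$ were left open, with the marginal point $q=4$ singled out.

Much has been established since. Volume exponents were found for percolation clusters on triangulations \cite{bcm} and for the gasket of the $O(n)$ loop model \cite{bbd}. For the critical Ising model on triangulations of size $N$, Albenque and M\'enard \cite{am} proved that the mean size of the root spin cluster is asymptotic to a constant times $N^{5/6}$, in agreement with Ref.~\cite{jw}. For self-dual FK maps, loop exponents were obtained in Ref.~\cite{blr}, and sharp perimeter asymptotics in Refs.~\cite{bds} ($q<4$) and \cite{dhpw} ($q=4$). Recent preprints report convergence of the metric and the area measure of these maps to Liouville quantum gravity \cite{oai}. In the continuum and without gravity, three-point connectivity constants are known for conformal loop ensembles \cite{acsw} and for Potts spin clusters with $1<q<4$ \cite{clwz}.

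Here we go from exponents to the full distribution of cluster sizes at fixed lattice size. We treat both types of clusters, include $q=4$, and assume neither conformal invariance nor the KPZ formula. Several of the tools are known. The decomposition into nested clusters is that of Borot, Bouttier and Guitter \cite{bbg}. The elliptic solution of the resulting equation goes back to Refs.~\cite{gk,ek}, and is rederived below in a form that is uniform in $q$. Decompositions of a cluster boundary into cycles were used for percolation in Ref.~\cite{ck}, and expansions at the branch points are familiar from matrix models \cite{ackm}. Legendre polynomials appear in the string equations of the $(2,2p+1)$ minimal models \cite{bz}, of which Eq.~(\ref{eq:legendre}) is a continuation to real degree.

\section{Random planar maps and the cluster scaling law}

We use the self-dual ensemble of Refs.~\cite{sheffield,bds,dhpw}. A configuration is a rooted planar map with $N$ edges and $V$ vertices, self-loops and multiple edges being allowed, together with a set of $o$ open edges. The $k$ connected components formed by the vertices and open edges are the FK clusters. The weight of the configuration is $q^kn^{o-V}$, where
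\begin{equation}
n=\sqrt q=2\cos\pi b,\qquad 0\le b<\tfrac12,\qquad \kappa=\frac1{1-b}.
\end{equation}
This is the parameter $\kappa$ of Ref.~\cite{jw}. Equivalently, each loop separating a cluster from a dual cluster has weight $n$, which gives a fully packed loop model on dynamical triangulations with $2N$ triangles.

Let $Z_N$ be the total weight and $\langle\cdot\rangle_N$ the average. By Sheffield's bijection \cite{sheffield}, $Z_Nt_c^N/n$ is the probability that a certain random word reduces to the empty word, where $t_c=1/[8(n+2)]$. We use only the consequence $Z_N\le nt_c^{-N}$.

For $q\ge1$, colour each FK cluster red with probability $1/q$ and blue otherwise, independently. A geometric cluster is a connected component of the subgraph induced by the red vertices. Sums over geometric clusters mean $q$ times the sum over the red ones. For integer $q$, their averages equal those of the sums over all like-spin clusters of the Potts model.

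We write $|C|$ for the number of vertices of a cluster and $\chi_N=\langle\sum_C|C|^2\rangle_N/N$ for the susceptibility. A {\em red bond\/} for two vertices of a cluster is an edge whose removal disconnects them in that cluster; the name is unrelated to the colouring. Let $B_N$ be the expected total number of red bonds over all pairs of distinct vertices lying in a common cluster, divided by the expected number of such pairs.

The two types of clusters are assigned the parameters
\begin{equation}
g^\FK=\frac1\kappa,\quad d^\FK=\frac12+\frac\kappa4,\qquad
g^\G=\kappa,\quad d^\G=\frac14+\frac\kappa2 ,
\end{equation}
where $d$ is the value of $\tilde d_\mathrm{C}/d_h$ predicted in Ref.~\cite{jw}. Put
\begin{equation}
\tau=\frac{|\sin\pi g|}{\sin\pi b},\qquad
\alpha_0=\frac{2\sqrt2}{b}\sin\frac{\pi b}2,\qquad
\psi(v)=\frac{\cosh bv-\cos(\pi b/2)}{(2-n)\cos(\pi b/2)} .
\end{equation}
At $b=0$ such expressions are understood as limits, so that $\tau=1$, $\alpha_0=\sqrt2\pi$ and $\psi(v)=(v^2+\pi^2/4)/2\pi^2$. With
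\begin{equation}
H=\min_{\pi/2<\sigma<3\pi/2}\frac{1+n+\psi(i\sigma)}{|\cos\sigma|},
\end{equation}
the scales of the cluster sizes are, for $q<4$,
\begin{equation}\label{eq:scales}
s_N^\FK=\frac{\kappa\,(2/b)^{\kappa/2}}{2\alpha_0}\,N^{d^\FK},\qquad
s_N^\G=\frac{2^{1/4}(2/b)^\kappa}{4\kappa\tau\sqrt{\alpha_0^3H\sin\pi b}}\,N^{d^\G},
\end{equation}
and, for $q=4$,
\begin{equation}\label{eq:scales4}
s_N^\FK=\frac{N^{3/4}(\ln N)^{1/2}}{2\pi},\qquad
s_N^\G=\frac{N^{3/4}(\ln N)^{3/2}}{4\pi^2\sqrt{2H}} .
\end{equation}
Finally, define $r(s)$ near $s=0$ in terms of the Legendre function $P_{g-1/2}$ by
\begin{equation}\label{eq:legendre}
\int_0^{r(s)}P_{g-1/2}(1-\zeta)\,\mathrm{d}\zeta=s,
\end{equation}
and set $c_2=-1$ and $c_m=r^{(m-2)}(0)$ for $m\ge3$. Thus $c_3=1$ and $c_4=(g^2-\frac14)/2$.

\medskip\noindent{\bf Theorem.} {\em Consider FK clusters with $0<q\le4$ or geometric clusters with $1\le q\le4$, and let $N\to\infty$.

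(a) For every integer $m\ge2$,
\begin{equation}\label{eq:main}
\frac1{s_N^m}\Big\langle\sum_C|C|^m\Big\rangle_N\longrightarrow
\cM_m=\frac{4g^2\tau^2}{\kappa}\,\frac{\Gamma(2-\kappa)\,c_m}{\Gamma(md-1-\kappa)}>0 .
\end{equation}
The measures $\langle\sum_C(|C|/s_N)^2\,\delta_{|C|/s_N}\rangle_N$ converge weakly to the unique measure on $[0,\infty)$ whose moment of order $j\ge0$ is $\cM_{j+2}$.

(b) $B_N^\G$ has a finite limit, whereas
\begin{equation}\label{eq:red}
B_N^\FK\sim\frac{n\,(2/b)^\kappa\,|\Gamma(-\kappa/2)|}{8\sqrt{2\pi}\,\alpha_0\sin\pi b}\,N^{(\kappa-1)/2}\quad(q<4),\qquad
B_N^\FK\sim\frac{\ln^2N}{8\pi^2}\quad(q=4).
\end{equation}

(c) For geometric clusters with $1<q<4$,
\begin{equation}\label{eq:corr}
\chi_N^\G=\frac{\cM_2s_N^2}{N}\left[1-\frac{n(1+n-q)\cos\pi\kappa+o(1)}{2(2-n)\,B_N^\FK}\right].
\end{equation}}

The proof occupies the next four sections. We express the moments through one resolvent, compute this resolvent exactly, locate its singularities, and then extract coefficients.

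\section{Generating functions of stochastic and geometric clusters}

Consider first planar maps with weight $u$ per vertex and $\phi_k$ per face of degree $k\ge1$. Let $\mathcal F$ count unrooted maps with at least one edge, with the usual symmetry factors. Let $F_\ell$ count rooted maps whose root face is unweighted and has degree $\ell$, with $F_0=u$. Put
\[
U(x)=\sum_{k\ge1}\phi_kx^{k-1},\qquad W(x)=\sum_{\ell\ge0}F_\ell x^{-\ell-1}.
\]
We use the following standard identities of formal power series \cite{maps}. Write $x(z)=S+\rho(z+1/z)$, where $S$ and $R=\rho^2$ are the series with non-negative coefficients determined by
\begin{equation}\label{eq:RS}
S=[z^0]\,U(x(z)),\qquad R=u+\rho\,[z^{-1}]\,U(x(z)).
\end{equation}
Let $\gamma_\pm=S\pm2\rho$ and $D=\gamma_+-\gamma_-$. Then
\begin{gather}
W(x(z))=\big[x(z)-U(x(z))\big]_{<0},\label{eq:disk}\\
\partial_uW=\frac1{\sqrt{(x-\gamma_+)(x-\gamma_-)}},\qquad
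\partial_u^2\mathcal F=\ln\frac Ru=\ln\frac{D^2}{16u},\label{eq:pointed}
\end{gather}
where $[\,\cdot\,]_{<0}$ keeps the negative powers of $z$.

Now give each edge of the Potts configuration an additional weight $t=h^2$ and distinguish one cluster. It is itself a planar map. It carries an overall factor $q$, a factor $1/n$ per vertex and a factor $n\omega^2t$ per edge, where
\[
\omega^\FK=1,\qquad\omega^\G=\sqrt{1+1/n}.
\]
In the geometric case this holds because a coloured configuration has weight $n^{o-V}(q-1)^{k_\mathrm{blue}}$, so each edge between red vertices is freely open or closed. The contents of a face of degree $k$ contribute a series $\tilde\phi_k(t)=1+\cdots$ with non-negative coefficients, which depends only on $k$ and on the type of cluster. By Euler's formula, the total weight is the product over faces of $\phi_k=n(\omega h)^k\tilde\phi_k$. Hence, for $m\ge2$,
\begin{equation}\label{eq:Gm}
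\cG_m(t)\equiv\sum_{N\ge1}\frac{Z_Nt^N}{2N}\Big\langle\sum_C|C|(|C|-1)\cdots(|C|-m+1)\Big\rangle_N=\partial_u^m\mathcal F\big|_{u=1}.
\end{equation}
Derivatives in $u$ are taken at fixed $\phi_k$, and otherwise $u=1$.

For $0<t<t_c$ and $u$ near $1$, the bound on $Z_N$ makes $\mathcal F$, and thus $R$, finite. So is $S$, since $R\ge2\phi_3RS$. As $([z^{-1}]x(z)^k)^{1/k}\to\gamma_+$, Eq.~(\ref{eq:RS}) shows that $U$ has radius of convergence at least $\gamma_+$. Applying this at a slightly larger $t$ shows that the radius exceeds $\gamma_+$. By Eq.~(\ref{eq:disk}), $W$ is therefore holomorphic off $[\gamma_-,\gamma_+]$, with continuous boundary values satisfying
\begin{equation}\label{eq:cut}
W(x+i0)+W(x-i0)=x-U(x).
\end{equation}

Near $\gamma_\pm$, the difference $Y=2W-x+U$ of the two determinations of $W$ has a convergent expansion
\[
Y=\mp\sum_{j\ge0}y_j^\pm\,[\pm(x-\gamma_\pm)]^{j+1/2}.
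\]
Comparing coefficients in $\partial_uY=2\partial_uW$ gives the closed system
\begin{equation}\label{eq:flow}
\partial_u\gamma_\pm=\pm\frac4{y_0^\pm\sqrt D},\qquad
\partial_uy_j^\pm=\frac{(4j+6)\,y_{j+1}^\pm}{y_0^\pm\sqrt D}-2\binom{-1/2}{j+1}D^{-j-3/2}.
\end{equation}
In particular $y_0^\pm\ne0$, so both $\gamma_\pm$ are true branch points. For $m\ge3$, it also follows that $\cG_m$ is a polynomial in $D^{-1/2}$, $1/y_0^\pm$ and finitely many $y_j^\pm$.

Differentiating Eq.~(\ref{eq:RS}) instead gives $(1-J_0\mp J_1)\,\partial_u\gamma_\pm=\pm1/\rho$, where $J_i=[z^i]\,U'(x(z))$. Since $\partial_u\gamma_+>0$, we conclude that
\begin{equation}\label{eq:J}
y_0^\pm=\sqrt D\,(1-J_0\mp J_1),\qquad J_0+J_1<1\quad(0<t<t_c).
\end{equation}

Removing a red bond leaves two rooted maps with one marked vertex each. If their root faces have degrees $\ell$ and $\ell'$, the face containing the bond has degree $\ell+\ell'+2$. By Eqs.~(\ref{eq:pointed}) and (\ref{eq:cut}), ordered pairs of vertices with a marked red bond are thus counted by
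\begin{equation}\label{eq:B}
\cB=\sum_{\ell,\ell'}\phi_{\ell+\ell'+2}\,\partial_uF_\ell\,\partial_uF_{\ell'}
=\frac{U(\gamma_+)-U(\gamma_-)}D=1-2\,\frac{W(\gamma_+)-W(\gamma_-)}D,
\end{equation}
and $B_N=[t^N]\cB/[t^N]\cG_2$.

It remains to relate the two types of clusters. The first edge along the root face is either a bridge or part of a simple boundary cycle of some length $j\ge1$. Arbitrary rooted maps are attached at the two ends of the bridge or at the $j$ vertices of the cycle. Hence
\[
xW=1+W^2+\sum_{j\ge1}A_jW^j,
\]
where $A_j$ counts maps bounded by a simple cycle of length $j$. Undoing the use of Euler's formula gives $A_j=n(\omega h)^j\hat Z_j$. Here $\hat Z_j$ is the total weight of all configurations strictly inside a cycle of $j$ vertices with wired boundary conditions. It is the same for both types, because summing over colours restores the weight $q$ of each interior FK cluster.

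Thus $(x-W)W$ is the same function of $\omega W$ in both cases. If $w=W^\FK(X)$ with $X$ large, the geometric resolvent is therefore given parametrically by
\begin{equation}\label{eq:shear}
x^\G=\omega X-\frac w{n\omega},\qquad W^\G=\frac w\omega=n\omega X-nx^\G,
\end{equation}
where from now on $\omega=\omega^\G$.

\section{Exact solution and its critical singularity}\label{sec:exact}

Inside a face of degree $k$ of an FK cluster there is one loop, followed by a dual cluster of some outer degree $\ell\ge0$. The $\ell$ ends of closed edges crossing the loop are distributed among the $k$ corners of the face. By self-duality \cite{bbg},
\[
\phi_k=n\sum_{\ell\ge0}\binom{k+\ell-1}{\ell}h^{k+\ell}F_\ell,
\]
that is, $U(x)=nW(2x_0-x)$ with $x_0=1/(2h)$. For $0<t<t_c$ this positive series converges at some $x>\gamma_+$, while $W$ is singular at $\gamma_+$. It follows that $\gamma_+<x_0$.

We can therefore choose $\alpha,L>0$ such that
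\[
\xi(v)=\sum_{k\in\mathbb Z}\frac\alpha{\cosh(v+2kL)}
\]
satisfies $\xi(0)=x_0-\gamma_-$ and $\xi(L)=x_0-\gamma_+$. This is a rescaled Jacobi function dn. It is even and elliptic of order two, with period $2L$, antiperiod $i\pi$ and critical points $L\mathbb Z+i\pi\mathbb Z$. The function $X=x_0+\xi(v)$ maps the strip $|\mathrm{Im}\,v|<\pi$ onto the complement of the cut in the Riemann sphere. So $w(v)=W^\FK(X)$ is holomorphic in the strip, and Eq.~(\ref{eq:cut}) becomes
\[
w(v+i\pi)+w(v-i\pi)+nw(v)=x_0-\xi(v),\qquad v\in\mathbb R.
\]
The left side multiplies the $j$th Fourier mode by $2\cosh(\pi^2j/L)+n>0$, so the $2L$-periodic solution is unique. Since $\psi(\pm i\pi/2)=0$ and $\psi(v+i\pi)+\psi(v-i\pi)-n\psi(v)=-1$, it is
\begin{equation}\label{eq:w}
w(v)=\frac{x_0}{2+n}-\alpha\sum_{k\in\mathbb Z}\frac{\psi(v+2kL)}{\cosh(v+2kL)} .
\end{equation}

To fix $\alpha$ and $L$, put $T=\tan(\pi b/2)/b$, so that $\alpha_0^2=2(2+n)T^2$, and
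\[
\sh v=\frac{\sinh bv}b,\qquad f_1(v)=\frac{\sh v}{\sinh v},\qquad f_2(v)=\frac{4\sh^2(v/2)}{\sinh v}.
\]
Let $\Sigma_1$, $\Sigma_2$, $\Sigma_3$ be the sums of $f_1$, $f_2'$, $f_1''$ over $v\in2L\mathbb Z$. Near the pole $i\pi/2$ of $\xi$ we have $1/\xi(i\pi/2+v)=iv/\alpha+O(v^3)$ and
\[
w(i\pi/2+v)=\frac{x_0}{2+n}-\frac\alpha{\alpha_0^2}\sum_k(2Tf_1-if_2)(v+2kL).
\]
This must match $w=1/\xi+(F_1-x_0)/\xi^2+O(\xi^{-3})$. Deleting the boundary self-loop shows that $F_1=hZ$, where $Z=n+\sum_{N\ge1}Z_Nt^N$. The orders $v^0$, $v^1$ and $v^2$ then give
\begin{equation}\label{eq:param}
x_0=\frac{\alpha\Sigma_1}T,\quad\alpha^2\Sigma_2=\alpha_0^2,\quad
\frac t{t_c}=\frac{\Sigma_2}{\Sigma_1^2},\quad
2tZ=1+\frac{T^2\Sigma_3}{\Sigma_1\Sigma_2},
\end{equation}
the third relation being a consequence of the first two.

Let $\mu=1-t/t_c$. From $f_2'\le2f_1$ and $f_2'(0)=f_1(0)=1$ we get $\Sigma_2\le2\Sigma_1-1$, so $\mu\ge(1-1/\Sigma_1)^2$. As $t\uparrow t_c$, this forces $\Sigma_1\to1$ and hence $L\to\infty$.

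Put $\mu_0=16e^{-2L}\sh^2L$ and $\nu=4e^{-2L}\sh2L=O(\mu_0)$. As $\mathrm{Re}\,L\to\infty$ with $|\mathrm{Im}\,L|<4\pi$, the terms $k=0,\pm1$ give, up to $O(\mu_0^2)$,
\begin{gather*}
\Sigma_1=1+\nu,\qquad\Sigma_2=1+2\nu-\mu_0,\\
\Sigma_3=-\tfrac13(1-b^2)+(1+b^2)\nu-8e^{-2L}-b^2\mu_0 .
\end{gather*}
Hence $\mu=\mu_0+O(\mu_0^2)$ and $\mathrm{d}\ln\mu/\mathrm{d}L\to-2/\kappa$. The map $L\mapsto\ln\mu$ is thus univalent far out in this half-strip, and $L$ continues holomorphically to all small $\mu$ with $|\arg\mu|<\pi$. All estimates below are uniform in closed subsectors. The basic small parameter is
\begin{equation}\label{eq:eps}
\epsilon=4\alpha_0e^{-L}\sim
\begin{cases}4\alpha_0(b/2)^\kappa\mu^{\kappa/2},&q<4,\\
2\sqrt2\pi\,\mu^{1/2}/\ln(1/\mu),&q=4.\end{cases}
\end{equation}

By the same expansions, $\Sigma_3/(\Sigma_1\Sigma_2)$ is an affine function of $\mu$ plus $2\nu-8e^{-2L}+O(\mu^2)$. Direct differentiation gives $\mathrm{d}(2\nu-8e^{-2L})/\mathrm{d}\mu_0=b\coth bL$. Differentiating once more, with Cauchy's estimate for the remainder and $T^2=4t_c\alpha_0^2$, we find
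\begin{equation}\label{eq:Zsing}
\partial_\mu^2(tZ/t_c)\sim\kappa\,\epsilon^2/\mu^2 .
\end{equation}

We turn to the right end of the cut. A star denotes a value at $t_c$. Let $\Psi=\psi(L)$, and let $\beta=b$ for $q<4$ and $\beta=2/L$ for $q=4$. In both cases
\[
\psi(L\pm i\sigma)=\Psi[e^{\pm i\beta\sigma}+o(\beta)],\qquad
1/\Psi=o(\beta),\qquad\epsilon\Psi\sin\pi\beta\sim\sqrt{2\mu}.
\]
At $v=L+i\sigma$ the terms $k=0,-1$ dominate. Uniformly for bounded complex $\sigma$,
\begin{equation}\label{eq:local}
X=X_*+\epsilon[\cos\sigma+o(\beta)],\qquad
w=w_*-\epsilon\Psi[\cos((1-\beta)\sigma)+o(\beta)].
\end{equation}
Define $\eta^\FK=\epsilon$ and $\eta^\G=\epsilon\Psi/(n\omega)$. The FK branch point is at $\sigma=\pi$. For geometric clusters, Eq.~(\ref{eq:shear}) gives
\[
x^\G=x_*^\G+\eta^\G[\cos((1-\beta)\sigma)+o(\beta)].
\]

To locate $\gamma_+^\G$, take $t$ real. For $X>\gamma_+^\FK$ we have $\mathrm{d}w/\mathrm{d}X<0$ and hence $\mathrm{d}x^\G/\mathrm{d}X>0$. Continuing along real $\sigma\ge\pi/2$, the first zero of $\partial_\sigma x^\G$ is simple and lies at $\sigma=\pi/(1-\beta)+o(\beta)$. Up to this point $W^\G$ is analytic in $x^\G$. There it branches, since $\partial_\sigma X\ne0$. So this point is $\gamma_+^\G$, and it continues holomorphically to complex $\mu$.

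For either type, introduce the local coordinate $\vartheta$ by $x=\gamma_++\eta(1-\cos\vartheta)$. Uniformly for small $|\vartheta|$, we have $\sigma=\pi-\vartheta+o(\beta)$ in the FK case and $\sigma=(\pi-\vartheta)/(1-\beta)+o(\beta)$ in the geometric case. The function $Y$ is the difference between the values at $\vartheta$ and $-\vartheta$ of $w$ in the first case, and of $n\omega X$ in the second, by Eq.~(\ref{eq:shear}). Equation (\ref{eq:local}) therefore yields, for both types,
\begin{equation}\label{eq:edge}
\gamma_+=\gamma_{+*}-\eta[1+o(1)],\qquad
Y=-\Lambda[\sin g\vartheta+o(1)],\qquad
\Lambda=\frac{2\tau\epsilon\sqrt{2\mu}}\eta .
\end{equation}

The left end of the cut is regular. Take $v=i\sigma$ with $\pi/2<\sigma<3\pi/2$. The terms $k\ne0$ in $\xi$ and $w$ are then holomorphic near the closed interval and of size $O(\mu)$. The FK branch point is $\sigma=\pi$, where $\partial_\sigma w$ has a non-zero limit.

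For geometric clusters, the term $k=0$ of $n\omega x^\G$ is $\alpha p(\sigma)/\cos\sigma$, with $p=1+n+\psi(i\sigma)$. On this interval $p\ge n\ge1$ and $|p''|\le1/4$. The numerator $p'\cos\sigma+p\sin\sigma$ of $(p/\cos\sigma)'$ therefore has derivative $(p''+p)\cos\sigma<0$. It falls from $1+n$ to $-n$ and is positive at $\sigma=\pi$. So it has a unique zero, which is simple and lies in $(\pi,3\pi/2)$. Both properties persist for small $\mu$. As $\partial_\sigma X\ne0$ there, this zero is $\gamma_-^\G$.

It follows that, for both types, $\gamma_-$, $W(\gamma_-)$ and each $y_j^-$ equal their critical values up to $O(\mu)$. Moreover $y_{0*}^-\ne0$, and
\begin{equation}\label{eq:D}
D_*^\FK=\alpha_0,\qquad D_*^\G=\frac{\alpha_0H}{n\omega}.
\end{equation}

\section{Absence of further singularities}\label{sec:circle}

To pass to fixed $N$, we must show that $Z$, $\cG_m$ and $\cB$ continue holomorphically through every $t_0\ne t_c$ with $|t_0|=t_c$. We use local branches of all square roots.

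Since $\gamma_+$ stays bounded as $t\uparrow t_c$, the positive series $S$, $\cG_2$ and $\rho=e^{\cG_2/2}$ converge on the closed disc, and $D=4\rho\ne0$ there. By Eq.~(\ref{eq:J}), $J_0$ and $J_1$ converge there too. Both $\rho$ and $J_0=\phi_2+2\phi_3S+\cdots$ are series in $t$ containing two consecutive powers. The strict triangle inequality gives
\[
|\rho(t_0)|<\rho(t_c),\qquad|J_0(t_0)\pm J_1(t_0)|<1 .
\]
At $t_c$ the radius of convergence of $U$ is at least $\gamma_{+*}$. By the first inequality, the series (\ref{eq:disk}) is therefore holomorphic in a fixed neighbourhood of $|z|\ge1$, and continuous in $t$, for $t$ in the closed disc near $t_0$. By the second, $y_0^\pm(t_0)\ne0$. Equivalently, $\partial_zW(x(z))\ne0$ at $z=\pm1$.

Consider first the FK quantities, and in particular
\[
\lambda(t)=\left(\frac{\xi(0)-\xi(L)}{\xi(0)+\xi(L)}\right)^2=\frac{16tR}{(1-2hS)^2}.
\]
This series has non-negative coefficients, including positive ones at $t$ and $t^2$, and $\lambda(t_c)=1$. Thus $0<|\lambda|<1$ on the closed disc except at $0$ and $t_c$. By Landen's transformation, $\lambda$ is the squared elliptic modulus belonging to the nome $e^{-\pi^2/L}$. Hence $L$ continues along any path in the punctured disc, with $\mathrm{Re}\,L>0$, and has a limit $L_0$ at $t_0$ with $\mathrm{Re}\,L_0>0$. Also
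\[
2(x_0-S)=\xi(0)+\xi(L)=\alpha\,\theta_3(e^{-L})^2,
\]
and the theta constant does not vanish. So $\alpha$ continues as well, with a finite non-zero limit. Equations (\ref{eq:w}) and (\ref{eq:param}) persist, and the latter shows that $\Sigma_1\Sigma_2\ne0$ at $L_0$.

Along the radius ending at $t_0$, positivity and Eq.~(\ref{eq:eps}) give
\[
|\lambda(t)-\lambda(t_0)|\le1-\lambda(|t|)=O\big(\epsilon(|t|)\big)=o\big(|t-t_0|^{1/2}\big).
\]
If $\mathrm{d}(\Sigma_2/\Sigma_1^2)/\mathrm{d}L$ vanished at $L_0$, we would get $|t-t_0|=O(|L-L_0|^2)=o(|t-t_0|)$, which is absurd. So $L$ is holomorphic at $t_0$. By the explicit formulas, so are $\alpha$, $Z$ and all the FK quantities.

For geometric clusters, define $X(z,t)=(x^\G+W^\G/n)/\omega$ through the geometric version of Eq.~(\ref{eq:disk}). For large $z$, Eq.~(\ref{eq:shear}) says that $X=x_0+\xi(v)$ and $\omega W^\G=w(v)$, with $v$ near $i\pi/2$. At $t=t_0$, continue these identities along a path in $|z|>1$ ending at $z=1$. Choose the path so that $X-x_0$ avoids the critical values of $\xi$ before the endpoint. It lifts to a path ending at some $v_0$. At $z=1$ we have $\partial_zx^\G=0\ne\partial_zW^\G$, so $X$ is a local coordinate there.

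We claim that near $(v_0,t_0)$ the function $w$ is a holomorphic function $\tilde w(X,t)$. This is clear if $\xi'(v_0)\ne0$. Otherwise $v_0=lL_0+ij\pi$ with integers $l,j$, and at $t_0$ the function $w$ is even about $v_0$, because it is holomorphic in $X$. Since it is also even about $lL_0$, it has the period $2\pi ij$. If $j\ne0$, regularity of $w$ at $\pm i\pi/2$ then forces $\psi(2\pi ij\pm i\pi/2)=0$. This means that $b>0$ and $bj\in\mathbb Z$, so $\psi$ itself has the period $2\pi ij$. In every case $w$ is even about $lL+ij\pi$ for all $t$, which proves the claim.

By continuity of the lift, $\omega W^\G=\tilde w(X,t)$ holds near $z=1$ for all nearby $t$ in the closed disc. At $t_0$, the function $x^\G=\omega X-\tilde w(X,t)/(n\omega)$ of $X$ has a non-degenerate critical point at $X(1,t_0)$. The implicit function theorem continues this point holomorphically in $t$, and inside the disc it coincides with $X(1,t)$. Hence $\gamma_+^\G$, $W^\G(\gamma_+^\G)$ and all $y_j^+$ are holomorphic at $t_0$. The same argument applies at $z=-1$. Since $D$ and $y_0^\pm$ do not vanish, $\cG_m$ and $\cB$ are holomorphic at $t_0$.

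\section{General results for the cluster moments}

By Sections \ref{sec:exact} and \ref{sec:circle}, our generating functions are holomorphic in a disc of radius larger than $t_c$ with a narrow wedge around $[t_c,\infty)$ removed. For such a function $f$, the transfer theorem \cite{fo} states that
\[
f=\mathrm{const}+[A+o(1)]\,\mu^{-a}\ln^l\frac1\mu
\quad\Longrightarrow\quad
t_c^N[t^N]f=[A+o(1)]\,\frac{N^{a-1}\ln^lN}{\Gamma(a)},
\]
for real $l$ and $a\ne0,-1,-2,\ldots$. Let $\epsilon_N$ be the right side of Eq.~(\ref{eq:eps}) at $\mu=1/N$. Then Eq.~(\ref{eq:Zsing}) gives
\begin{equation}\label{eq:ZN}
Z_Nt_c^N\sim\frac{\kappa\,\epsilon_N^2}{\Gamma(2-\kappa)\,N}.
\end{equation}

To find the singularity of $\cG_m$, introduce
\begin{equation}\label{eq:delta}
\delta=g\Lambda\sqrt{D_*\eta/8}=g\tau\epsilon\sqrt{D_*\mu/\eta}.
\end{equation}
Inserting Eqs.~(\ref{eq:eps}) and (\ref{eq:D}) and $\eta^\G\sim\sqrt{2\mu}/(n\omega\sin\pi\beta)$, one finds that the leading form of $1/\delta$ at $\mu=1/N$ is exactly $s_N$. In particular, $\eta$, $\delta$ and $\delta/\eta$ all tend to zero.

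Keep $\eta$, $\Lambda$ and $\delta$ fixed as $u$ varies, and rescale
\[
s=\frac{u-1}\delta,\qquad r=\frac{\gamma_+(u)-\gamma_+(1)}\eta,\qquad
\tilde y_j=\frac{\eta^{j+1/2}y_j^+}\Lambda .
\]
By Eq.~(\ref{eq:edge}), the $\tilde y_j$ at $u=1$ converge to the coefficients $\hat y_j$ defined by
\[
\sum_j\hat y_j\zeta^{j+1/2}=\sin g\vartheta
=g\sqrt{2\zeta}\;{}_2F_1\big(\tfrac12+g,\tfrac12-g;\tfrac32;\tfrac\zeta2\big),
\qquad\zeta=1-\cos\vartheta .
\]
The system (\ref{eq:flow}) becomes
\[
\partial_sr=\frac{\sqrt2g}{\tilde y_0}\sqrt{\frac{D_*}D},\qquad
\partial_s\tilde y_j=\big(j+\tfrac32\big)\tilde y_{j+1}\,\partial_sr+\mathrm{const}\cdot\eta^{j+1}D^{-j-3/2},
\]
while every term of $\partial_sD$, $\partial_sy_j^-$ and $\partial_su$ carries a factor $\eta$ or $\delta$. By Eq.~(\ref{eq:pointed}),
\[
\frac\delta\eta\,\partial_u^3\mathcal F=\frac2D\,\partial_sr+\frac\delta\eta\left(\frac8{y_0^-D^{3/2}}-\frac1u\right).
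\]
Applying $\partial_s^{m-3}$ shows that $\delta^{m-2}\cG_m/\eta$ is a polynomial in $\eta$, $\delta$, $\delta/\eta$ and finitely many quantities with finite limits. Its limit is obtained by setting the first three to zero. It therefore equals $2r^{(m-2)}(0)/D_*$, computed from the reduced system
\[
\frac{\mathrm{d}s}{\mathrm{d}r}=\frac{\tilde y_0}{\sqrt2g},\qquad
\frac{\mathrm{d}\tilde y_j}{\mathrm{d}r}=\big(j+\tfrac32\big)\tilde y_{j+1},\qquad\tilde y_j(0)=\hat y_j .
\]
The solution of this system is
\[
\tilde y_0=\sum_j\frac{(3/2)_j}{j!}\,\hat y_jr^j
=\sqrt2g\;{}_2F_1\big(\tfrac12+g,\tfrac12-g;1;\tfrac r2\big)=\sqrt2g\,P_{g-1/2}(1-r),
\]
which is Eq.~(\ref{eq:legendre}). For $m\ge3$ we have shown that
\begin{equation}\label{eq:Gsing}
\cG_m=\frac{2\eta}{D_*}\,\delta^{2-m}[c_m+o(1)]=2g^2\tau^2\mu\epsilon^2\delta^{-m}[c_m+o(1)].
\end{equation}
For $m=2$ the same formula holds for $\cG_2-\cG_{2*}=2\ln(D/D_*)$, with $c_2=-1$.

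The right side of Eq.~(\ref{eq:Gsing}) has exponent $a=md-1-\kappa$. This lies in $(-1,0)$ for $m=2$ and is positive for $m\ge3$. We apply the transfer theorem and divide by $Z_N/2N$, using Eq.~(\ref{eq:ZN}). This gives Eq.~(\ref{eq:main}) for the factorial moments. The ordinary moments follow, since $s_N\to\infty$ and $\langle\sum_C|C|\rangle_N\le N+1=o(s_N^2)$.

As $r(s)$ is analytic at $0$, we have $|\cM_m|\le\mathrm{const}^m\,m!$. The moments thus determine a unique measure, and the method of moments gives weak convergence. Since $\cM_3>0$, the limit has mass in $(0,\infty)$, so all $\cM_m$ are positive. This proves part (a).

For part (b), Eq.~(\ref{eq:local}) gives $W(\gamma_+)=w_*+\epsilon\Psi[n/2+o(1)]$ in the FK case. By Eq.~(\ref{eq:B}),
\[
\cB-\cB_*\sim-n\epsilon\Psi/\alpha_0,\qquad\cG_2-\cG_{2*}\sim-2\epsilon/\alpha_0 .
\]
Here $\epsilon\Psi\sim\sqrt{2\mu}/\sin\pi b$ for $q<4$, and $\Psi\sim\ln^2(1/\mu)/8\pi^2$ for $q=4$. The ratio of coefficients is Eq.~(\ref{eq:red}). In the geometric case, $W(\gamma_+)$ differs from its critical value by $n\eta[1+o(1)]$. Then $\cB-\cB_*=[\mathrm{const}+o(1)]\,\eta$ and $\cG_2-\cG_{2*}\sim-2\eta/D_*$, so $B_N^\G$ converges.

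For part (c) we also keep the constant term $-1/(2-n)$ of $\psi$. For $1<q<4$ this refines the expansion of $x^\G$ to
\[
n\omega\,(x^\G-x_*^\G)=\frac{\sqrt{2\mu}}{\sin\pi b}\cos\frac\sigma\kappa+\frac{1+n-q}{2-n}\,\epsilon\cos\sigma+o(\epsilon).
\]
To this order, the critical value is obtained by putting $\sigma=\pi\kappa$. Hence
\[
\cG_2-\cG_{2*}=-\frac2{\alpha_0H}\left[\frac{\sqrt{2\mu}}{\sin\pi b}-\frac{1+n-q}{2-n}\,\epsilon\cos\pi\kappa\right]+o(\epsilon).
\]
The relative errors in Eqs.~(\ref{eq:eps}) and (\ref{eq:Zsing}) are $O(\mu^{\kappa-1})+O(\mu^{2-\kappa})$. For $1<\kappa<3/2$ they are negligible against $\mu^{(\kappa-1)/2}$. Replacing $|C|(|C|-1)$ by $|C|^2$ changes $\chi_N$ by only $O(1)$. The transfer theorem now gives Eq.~(\ref{eq:corr}), and the proof is complete.

The results for integer $q$ are collected in Table \ref{tab:results}. The case $q=1$ provides a check, since its only geometric cluster is the whole map. There $r=1-\sqrt{1-2s}$ and $H=8/(3\sqrt3)$, which gives $\cM_m=2^m$ and $s_N=N/4$. So Eq.~(\ref{eq:main}) describes a single cluster of $N/2$ vertices, as it must. Equation (\ref{eq:ZN}) reduces to $2^N$ times Tutte's asymptotic number $2\cdot12^N/(\sqrt\pi N^{5/2})$ of rooted maps.

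\begin{table}[tb]
\renewcommand{\arraystretch}{1.4}
\caption{Parameters of the scaling law (\ref{eq:main}), and orders of growth of the susceptibility $\chi_N$ and of the mean number $B_N$ of red bonds.}
\centering
\begin{tabular}{cc|cccccc}\hline\hline
$q$&Type&$g$&$d$&$4g^2\tau^2/\kappa$&$c_4$&$\chi_N$&$B_N$\\\hline
1&FK&$2/3$&$7/8$&$32/27$&$7/72$&$N^{3/4}$&$N^{1/4}$\\
&Geo&$3/2$&$1$&$8$&$1$&$N$&$O(1)$\\\hline
2&FK&$3/4$&$5/6$&$27/16$&$5/32$&$N^{2/3}$&$N^{1/6}$\\
&Geo&$4/3$&$11/12$&$8$&$55/72$&$N^{5/6}$&$O(1)$\\\hline
3&FK&$5/6$&$4/5$&$125/54$&$2/9$&$N^{3/5}$&$N^{1/10}$\\
&Geo&$6/5$&$17/20$&$12(5-\sqrt5)/5$&$119/200$&$N^{7/10}$&$O(1)$\\\hline
4&FK&$1$&$3/4$&$4$&$3/8$&$N^{1/2}\ln N$&$\ln^2N$\\
&Geo&$1$&$3/4$&$4$&$3/8$&$N^{1/2}\ln^3N$&$O(1)$\\\hline\hline
\end{tabular}
\label{tab:results}
\end{table}

\section{Conclusions}

We have obtained the limiting size distributions of FK and geometric clusters of the Potts model on self-dual random planar maps, with all amplitudes. This proves, in this ensemble, the cluster dimensions and the FK red-bond dimension $(\kappa-1)/2$ predicted in Ref.~\cite{jw}. The duality $\kappa\to1/\kappa$ between the critical and tricritical branches is not visible in the dressed exponents. It reappears in the scaling functions, where it exchanges the coefficients $c_m$ of the two types of clusters. We also note that the geometric prefactor $\kappa\tau^2$ equals $2q/C(q)^2$, where $C(q)$ is the constant found for the flat three-point connectivity in Ref.~\cite{clwz}.

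At $q=4$ the two limiting distributions coincide, but the scales separate:
\[
\chi_N^\FK\sim\frac{N^{1/2}\ln N}{2\pi^{5/2}},\qquad
\chi_N^\G\sim\frac{N^{1/2}\ln^3N}{16\pi^{9/2}H}.
\]
For $1<q<4$, Eq.~(\ref{eq:corr}) gives a meaning to the negative red-bond dimension $-(\kappa-1)/2$ of geometric clusters, which was only formal in Ref.~\cite{jw}. It is the leading correction exponent of $\chi_N^\G$, except at $q=(3+\sqrt5)/2$, where the amplitude vanishes. The correction decays as $N^{-1/6}$ for $q=2$ and $N^{-1/10}$ for $q=3$, more slowly than the term $N^{-1/4}$ used in the fits of Ref.~\cite{jw}.

Our proofs concern the self-dual ensemble. We expect the limiting distributions to be the same, up to the scale $s_N$, on the $\phi^3$ graphs simulated in Ref.~\cite{jw}, but this is not proved here. We have also not treated hulls, external perimeters or a tricritical lattice model. A natural next step is the joint law of several large clusters, which the mean cluster numbers studied here do not determine.

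\end{document}
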